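\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{{\rm e}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\DD}{\mathbb{D}}

\title[Subnormal solutions and exact growth]{Subnormal solutions and exact growth for linear ODEs with exponential sum coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider linear differential equations of any order whose coefficients are exponential sums with arbitrary complex frequencies and whose right-hand side is an exponential polynomial. We prove that an entire solution $f$ either is an exponential polynomial, computable from a finite linear system, or satisfies $\log M(r,f)\asymp \e^{\rho r}$, where $\rho$ lies in a finite set read off from a Newton polytope. For all periodic equations, and in many other cases, we obtain $\log M(r,f)\sim c\,\e^{\rho r}$ with $c$ in an explicit finite set. An example shows that $\asymp$ cannot be replaced by $\sim$ in general. For the Lommel-type equations of Chiang and Yu we obtain a necessary and sufficient condition for subnormality with no restriction on the parameters. It extends their criterion and corrects it in the resonant case.
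\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction and main results}

Subnormal solutions of the periodic equation
\begin{equation}\label{E:GS}
f''+P(\e^z)f'+Q(\e^z)f=R_1(\e^z)+R_2(\e^{-z}),
\end{equation}
with polynomials $P,Q,R_1,R_2$, were studied by Frei \cite{Fr} and Wittich \cite{Wi} in the homogeneous case and by Gundersen and Steinbart \cite{GS} in general. Here an entire function $f$ is \emph{subnormal} if $\log^+\log^+M(r,f)=o(r)$, where $M(r,f)$ is its maximum modulus. These authors showed that such solutions are finite sums of exponentials. Further classes of periodic equations are treated in \cite{HCL,CS}.

Chiang and Yu \cite{CY1} asked exactly when subnormal solutions occur for
\begin{equation}\label{E:CY}
f''+2Nf'+\big[L^2M^2\e^{2Mz}+N^2-\nu^2M^2\big]f=\sum_{j=1}^J\sigma_jL^{\mu_j+1}M^2\e^{[M(\mu_j+1)-N]z},
\end{equation}
where the parameters are complex and $LM\ne0$. They expressed its general solution through Bessel and Lommel functions:
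\begin{equation}\label{E:gen}
f(z)=\e^{-Nz}\Big[AJ_\nu(L\e^{Mz})+BY_\nu(L\e^{Mz})+\sum_{j=1}^J\sigma_jS_{\mu_j,\nu}(L\e^{Mz})\Big].
\end{equation}
We fix a value of $\log L$, and regard these functions as entire functions of $x=Mz+\log L$ which take their principal values for real $x$. The main theorem of \cite{CY1} makes the following assertion.

\begin{theoremA}[{as stated in \cite[Theorem 1.4(b)]{CY1}}]
If the numbers $\Re\mu_j$ are distinct, then \eqref{E:gen} is subnormal precisely when $A=B=0$ and, whenever $\sigma_j\neq0$, one of $\mu_j\pm\nu$ is an odd positive integer.
\end{theoremA}

\begin{remark}\label{R:counter}
The necessity of this condition can fail when two of the $\mu_j$ differ by an even integer. The function $f\equiv1$ solves
\[
f''+(\e^{2z}-\tfrac14)f=\e^{2z}-\tfrac14 ,
\]
where $\mu_1=1$, $\mu_2=-1$ and $\nu=\frac12$. The proof in \cite{CY1} continues one summand of \eqref{E:gen} to another branch while keeping the others fixed, and so misses cancellation between summands. The same example applies to \cite[Theorem 1.3]{CY2}. The results of those papers for $J=1$ are unaffected.
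\end{remark}

An \emph{exponential polynomial} will mean a finite sum $\sum P_j(z)\e^{\lambda_jz}$, with distinct \emph{frequencies} $\lambda_j\in\C$ and non-zero polynomial \emph{multipliers} $P_j$; the empty sum is allowed. It is an \emph{exponential sum} if the multipliers are constant. Both \eqref{E:GS} and \eqref{E:CY} are of the form
\begin{equation}\label{E:main}
\mathcal Lf:=a_n(z)f^{(n)}+\dots+a_1(z)f'+a_0(z)f=h(z),
\end{equation}
where the $a_j$ are exponential sums, $a_n\not\equiv0$, and $h$ is an exponential polynomial. The closest result on \eqref{E:main} known to us is due to Li, Wang and Wen.

\begin{theoremB}[\cite{LWW}]
If $a_n\equiv1$, $h\equiv0$ and all frequencies of the $a_j$ are rational, then every solution of \eqref{E:main} of finite order is an exponential polynomial.
\end{theoremB}

For $a_n\equiv 1$, $h\equiv0$ and a wider class of coefficients, Li \cite{Li} proved that transcendental solutions of finite order have completely regular growth, answering a question in \cite{HITW}. Neither result concerns solutions of infinite order.

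We shall describe all entire solutions of \eqref{E:main}, with no assumption on the order of the equation, the frequencies or the leading coefficient. We begin with the outcome for \eqref{E:CY}. Put
\[
W(\mu)=\frac{2^{\mu}\e^{i\pi\mu/2}}{\Gamma\big(\frac{1-\mu+\nu}{2}\big)\,\Gamma\big(\frac{1-\mu-\nu}{2}\big)} .
\]

\begin{theorem}\label{T:lommel}
Let $\nu$, $\mu_j$ and $\sigma_j$ be arbitrary complex numbers.
\begin{enumerate}
\item[(a)] The solution \eqref{E:gen} is subnormal if and only if $A=B=0$ and
\begin{equation}\label{E:crit}
\sum_{j:\ \mu_j\in\mathcal C}\sigma_jW(\mu_j)=0\qquad\text{for every class }\mathcal C\in\C/2\mathbf Z .
\end{equation}
It is then an exponential sum.
\item[(b)] Every other solution satisfies $\log M(r,f)\sim|L|\,\e^{|M|r}$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

Since $W(\mu)=0$ exactly when one of $\mu\pm\nu$ is an odd positive integer, the criterion of Theorem A is valid whenever no two of the $\mu_j$ differ by an even integer, whether or not their real parts are distinct.

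For the general theorem we collect the terms of $\mathcal L$ by frequency:
\[
\mathcal L=\sum_{k=1}^m\e^{\lambda_kz}p_k(D),\qquad D=\frac{d}{dz}.
\]
The $\lambda_k$ are distinct, and $p_k$ is a polynomial of degree $d_k$ with leading coefficient $c_k\neq0$. For $(z,b)\in\C\times\R$ let
\[
\ell_k(z,b)=\Re(\lambda_kz)+d_kb,\qquad \ell=\max_k\ell_k,\qquad I(z,b)=\{k:\ell_k(z,b)=\ell(z,b)\}.
\]
Thus $I(z,b)$ picks out a face of the convex hull of the points $(\lambda_k,d_k)\in\C\times\R$. We call a set $E$ of indices \emph{collinear} if its points lie on a real line, and we write $\Phi_E(\xi)=\sum_{k\in E}c_k\xi^{d_k}$. A number $\rho>0$ is
\begin{itemize}
\item a \emph{face rate} if $I(\e^{i\theta},\rho)$ is not collinear for some real $\theta$;
\item an \emph{edge rate} if, for some real $\theta$, the set $I(\e^{i\theta},\rho)$ contains indices $j\ne k$ with
\begin{equation}\label{E:edge}
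(\lambda_j-\lambda_k)\e^{i\theta}=(d_k-d_j)\rho .
\end{equation}
\end{itemize}
A \emph{rate} is a number of either kind. There are finitely many rates: \eqref{E:edge} gives $\rho=|\lambda_j-\lambda_k|/|d_j-d_k|$, and for a non-collinear triple the equations $\ell_{k_1}=\ell_{k_2}=\ell_{k_3}$ define a line in $\C\times\R$.

\begin{theorem}\label{T:main}
Let $f$ be an entire solution of \eqref{E:main}.
\begin{enumerate}
\item[(a)] Either $f$ is an exponential polynomial, or there is a rate $\rho$ such that
\begin{equation}\label{E:asymp}
0<\liminf_{r\to\infty}\frac{\log M(r,f)}{\e^{\rho r}}\le\limsup_{r\to\infty}\frac{\log M(r,f)}{\e^{\rho r}}<\infty .
\end{equation}
In particular, $f$ is subnormal if and only if it is an exponential polynomial.
\item[(b)] If \eqref{E:asymp} holds and $\rho$ is not a face rate, then
\begin{equation}\label{E:sim}
\log M(r,f)\sim\frac{|\xi|}{\rho}\,\e^{\rho r},
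\end{equation}
where $\xi$ is a non-zero root of $\Phi_{I(\e^{i\theta},\rho)}$ for some $\theta$ as in \eqref{E:edge}.
\item[(c)] There is a first order equation \eqref{E:main} with an entire solution that satisfies \eqref{E:asymp} and for which $\e^{-\rho r}\log M(r,f)$ has no limit.
\end{enumerate}
\end{theorem}

There is no exceptional set of radii in these statements. Part (a) contains Theorem B. For $n=0$ there are no rates, and (a) reduces to Ritt's theorem \cite{Ri} on entire quotients by exponential sums.

\begin{corollary}\label{C:sim}
\begin{enumerate}
\item[(a)] If the $\lambda_k$ lie on a line, in particular if the $a_j$ have a common period, then every entire solution is an exponential polynomial or satisfies \eqref{E:sim}.
\item[(b)] Suppose that $a_n\equiv1$ and that some $a_j$ is not constant. Then all solutions outside a proper (possibly empty) affine subspace satisfy \eqref{E:sim} with $\rho=\rho_*:=\max_{\lambda_k\ne0}|\lambda_k|/(n-d_k)$.
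\end{enumerate}
\end{corollary}

The next theorem, together with Theorem \ref{T:main}(a), reduces the search for subnormal solutions to a finite system of linear algebraic equations. Choose $\theta$ such that the numbers $\Re(\lambda_k\e^{i\theta})$ are distinct, and number the $\lambda_k$ so that these increase. Let $Z_k$ consist of the zeros of $p_k$ and the frequencies of $\e^{-\lambda_kz}h$. Let $d_h$ be the largest degree of a multiplier of $h$, with $d_h=-1$ if $h\equiv0$.

\begin{theorem}\label{T:borel}
Every entire solution of \eqref{E:main} of exponential type is an exponential polynomial. Its multipliers have degree at most $d_1+d_h$, and its frequencies lie in the finite set
\begin{equation}\label{E:freq}
\Big(Z_1+\sum_k\mathbf Z_{\ge0}(\lambda_k-\lambda_1)\Big)\cap\Big(Z_m+\sum_k\mathbf Z_{\ge0}(\lambda_k-\lambda_m)\Big).
\end{equation}
\end{theorem}

In the absence of a period, Floquet theory and continuation formulae are not available. We work instead near points of maximum modulus, as in the Wiman--Valiron method \cite{Ma,Ha}. The usual first order approximation of that method does not give \eqref{E:asymp}. The main step is a second order inequality, Proposition \ref{P:contact}, valid wherever a smooth function touches $\log M(r,f)$ from above. The idea of testing by touching functions is borrowed from the theory of viscosity solutions \cite{CIL}.

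Theorem \ref{T:borel} is proved in \S2 by means of the classical Borel transformation. The second order inequality occupies \S3, and Theorem \ref{T:main}(a),(b) is deduced from it in \S4. In \S5 we prove Theorem \ref{T:lommel} and Corollary \ref{C:sim}, and count zeros. The examples in \S6 include the one needed for Theorem \ref{T:main}(c). Two estimates of a standard kind are proved in the Appendix. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{\bf The Borel transformation and a proof of Theorem \ref{T:borel}}

If $f$ is of exponential type, then $\hat f(s)=\sum_{j\ge0}f^{(j)}(0)s^{-j-1}$ is holomorphic in some region $|s|>R$. The transforms of $f'$, $\e^{\lambda z}f$ and $z^j\e^{\lambda z}$ are $s\hat f(s)-f(0)$, $\hat f(s-\lambda)$ and $j!(s-\lambda)^{-j-1}$ respectively. Put $\omega_k=\lambda_k-\lambda_1$. For large $|s|$, equation \eqref{E:main} gives
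\begin{equation}\label{E:diff}
p_1(s)\hat f(s)=\hat h(s+\lambda_1)+P(s)-\sum_{k=2}^mp_k(s-\omega_k)\hat f(s-\omega_k),
\end{equation}
where $P$ is a polynomial and $\hat h$ is rational.

There is $\delta>0$ with $\Re(\omega_k\e^{i\theta})\ge\delta$ for $k\ge2$. Hence \eqref{E:diff} continues $\hat f$ meromorphically from a half-plane $\Re(s\e^{i\theta})<t$ to the half-plane $\Re(s\e^{i\theta})<t+\delta$. Starting with $t$ large and negative, we obtain a function meromorphic in $\C$. It agrees with $\hat f$ throughout the connected set $|s|>R$, so it is rational and vanishes at infinity. By partial fractions, $f$ is an exponential polynomial whose frequencies are the poles of $\hat f$.

By \eqref{E:diff}, if $s$ is a pole of $\hat f$, then $s\in Z_1$ or some $s-\omega_k$ with $k\geq2$ is a pole. As there are finitely many poles, $s$ belongs to the first set in \eqref{E:freq}. Replacing $\theta$ by $\theta+\pi$ shows that it belongs to the second. The function $\Re(s\e^{i\theta})$ is bounded above on the second set, and the first set has finitely many points in any half-plane $\Re(s\e^{i\theta})\le t$. So \eqref{E:freq} is finite.

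Finally, the order of the pole at $s$ is at most the multiplicity of $s$ as a zero of $p_1$, plus the largest of $d_h+1$ and the orders of the poles at the points $s-\omega_k$, $k\ge2$. On iterating this bound we meet each zero of $p_1$ at most once. Hence all orders are at most $d_1+d_h+1$. \qed

\section{\bf New estimates at points of maximum modulus}

In \S3 and \S4, $f$ is an entire solution of \eqref{E:main} which is not of exponential type, and
\[
V(r)=\log M(r,f).
\]
The only property of $h$ that we use is that it is entire and of exponential type.

\subsection{The dominant terms}
Let $\mathcal R\subset\C\times\R$ consist of the origin and the points where $I(z,b)$ is not collinear. Let $\Delta(z,b)$ be the distance from $(z,b)$ to $\mathcal R$.

\begin{lemma}\label{L:geom}
The set $\mathcal R$ is the union of the origin and finitely many rays issuing from it. There is $c_0>0$ with the following properties.
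\begin{enumerate}
\item[(a)] If $(z,b)\notin\mathcal R$, then $E(z,b)=\{k:\ell_k(z,b)\ge\ell(z,b)-c_0\Delta(z,b)\}$ is collinear.
\item[(b)] If $|z|=r$ and $b>0$, then $\Delta(z,b)$ is at least $c_0$ times the smallest of $r$, $b$ and the numbers $|b-\rho'r|$, where $\rho'$ runs over the face rates.
\end{enumerate}
\end{lemma}

\begin{proof}
For a non-collinear set $F$, the cone
\[
\mathcal R_F=\{(z,b):\ell_k\ge\ell_j\text{ for all }k\in F\text{ and all }j\}
\]
is contained in a line. The set $\mathcal R$ is the union of these cones and the origin. By Hoffman's theorem \cite{Ho}, the distance from a point to the solution set of a consistent finite system of linear inequalities is at most a constant times the largest violation. Thus $\Delta\le C\max_{k\in F}(\ell-\ell_k)$ for each such $F$, and (a) holds for $c_0<1/C$.

A ray of $\mathcal R$ lies in the half-space $b\le0$, or on the axis $z=0$, or on the cone $b=\rho'|z|$ for a face rate $\rho'$. Its distance from $(z,b)$ is then at least $b$, $r$ or $|b-\rho'r|/(1+\rho')$ respectively. This gives (b).
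\end{proof}

\subsection{A second order inequality}
A \emph{contact sequence} consists of radii $r=r_q\to\infty$ and real $C^3$ functions $\phi=\phi_q$ such that, with constants $\delta,K>0$ independent of $q$:
\begin{enumerate}
\item[(i)] the maximum of $V-\phi$ on $[r-\delta,r+\delta]$ is attained at $r$;
\item[(ii)] $\phi'(r)\to\infty$, and $|\phi''|+|\phi'''|\le K\phi'(r)$ on that interval;
\item[(iii)] $V(r)/r\to\infty$ and $\phi'(r)\le KV(r)$.
\end{enumerate}
We suppress the index $q$; all limits are taken as $q\to\infty$. Choose $z$ with $|z|=r$ and $|f(z)|=M(r,f)$, and put
\[
b=\log\phi'(r),\qquad \chi=\frac{\phi''(r)}{\phi'(r)},\qquad \Delta=\Delta(z,b),\qquad \Lambda=\min\{r,b,\Delta\}.
\]
Note that $\chi$ is bounded.

\begin{proposition}\label{P:contact}
Suppose that $\Delta\to\infty$ along a contact sequence. After passing to a subsequence, $E=E(z,b)$ is a fixed set with at least two elements, and there is $\kappa\ne0$ such that $\lambda_k+\kappa d_k$ is the same for all $k\in E$. Moreover, there are a non-zero root $\xi$ of $\Phi_E$ and a constant $\gamma>0$ such that, with $\alpha+i\beta=\kappa z/r$ and $\alpha,\beta$ real,
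\begin{align}
b&=\alpha r+\log|\xi|+o(1),\label{E:first}\\
|\kappa|^2&\le\chi\alpha+\frac{\chi-\alpha}{r}+O(\e^{-\gamma\Lambda}).\label{E:second}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $E$ is fixed; it is collinear by Lemma \ref{L:geom}. Write $\ell_k,\ell$ for the values at $(z,b)$, and $z=r\e^{i\theta}$. Put
\[
\eta=\min\{c_0,\tfrac14\},\qquad t=\e^{-\eta\Lambda/(m+2n)},\qquad w=\e^{b-i\theta},\qquad\Omega=\e^bt^2 .
\]
Then $t\to0$, $t\ge\e^{-b/4}$ and $\Omega\to\infty$. We use the local variable $\tau=x+iy$ given by $\zeta=z+\e^{i\theta}t\tau$.

\smallskip\noindent\emph{Step 1: the logarithmic derivative.}
For $|\tau|\le4$ we have $|\zeta|=r+tx+t^2y^2/(2r)+O(t^3)$. By (i), $\log|f(\zeta)|\le V(r)+\phi(|\zeta|)-\phi(r)$. Therefore, by (ii) and Taylor's formula, the function $g(\tau)=f(\zeta)\exp(-\e^bt\tau)/f(z)$ satisfies $g(0)=1$ and
\begin{equation}\label{E:G}
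G(\tau):=\Omega^{-1}\log|g(\tau)|\le\tfrac12Q(\tau)+O(t),\qquad Q(\tau)=\chi x^2+y^2/r .
\end{equation}
Let $u=g'/g$, and let $\DD$ be the unit disc. We apply Lemma \ref{L:local} with the bound $C\Omega$ and $\varepsilon=\sqrt t$. It gives $\|u\|_{L^{3/2}(\DD)}\le C\Omega$, and a set $X$ of area at most $\sqrt t$ such that on $\DD\setminus X$
\[
|u^{(j)}|\le C(\Omega/\sqrt t)^{1+j/2}\quad(0\le j\le n),\qquad\log|g|\ge-C\Omega/\sqrt t .
\]
Until the end of Step 2, let $\tau\in\DD\setminus X$. The function $v=f'(\zeta)/f(\zeta)$ satisfies
\begin{equation}\label{E:v}
v=w(1+tu/\Omega)=w\big(1+O(\sqrt t)\big).
\end{equation}
For $1\le j\le n$, its derivatives with respect to $\zeta$ satisfy
\[
|v^{(j)}|=t^{-j-1}|u^{(j)}|\le C\e^{(1+j/2)b}t^{-j/4}\le C\e^{(j+1)b}\e^{-b/4}.
\]
Now $f^{(j)}/f-v^j$ is a linear combination of products $v^{(j_1)}\cdots v^{(j_s)}$ with $\sum_l(j_l+1)=j$ and some $j_l\ge1$. Hence
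\[
\frac{p_k(D)f}{f}(\zeta)=c_kv^{d_k}+O(\e^{d_kb-b/4}).
\]
By (iii), $\log|f(\zeta)|\ge V(r)-C\e^bt\ge\frac12V(r)$. Since $V(r)/r\to\infty$ and $\ell\ge-Cr$, it follows that $h(\zeta)/f(\zeta)=O(\e^{\ell-r})$. Dividing \eqref{E:main} by $f$ and estimating the terms with $k\notin E$, we obtain
\begin{equation}\label{E:char}
\sum_{k\in E}c_k\e^{\lambda_k\zeta}v^{d_k}=O(\e^{\ell-\eta\Lambda}).
\end{equation}
Here $|\e^{\lambda_k\zeta}v^{d_k}|\sim\e^{\ell_k}$, and $\ell_k=\ell$ for some $k\in E$.

\smallskip\noindent\emph{Step 2: solving \eqref{E:char}.}
Suppose first that all $d_k$, $k\in E$, are equal. Then \eqref{E:char} says that
\[
F(\tau):=\sum_{k\in E}c_k\e^{\lambda_kz+d_kb-\ell}\exp(\lambda_k\e^{i\theta}t\tau)=O(\e^{-\eta\Lambda})=O(t^m).
\]
The coefficients of this sum are bounded, and the largest is bounded away from $0$. By Vandermonde's determinant, the Taylor polynomial of $F$ of degree $m-1$ has a coefficient of modulus at least $ct^{m-1}$. The remainder is $O(t^m)$ on $\DD$. After division by its largest coefficient, the Taylor polynomial is therefore $O(t)$ on $\DD\setminus X$. A subsequence of these normalized polynomials converges to a non-zero polynomial. It vanishes on $\DD$, because the area of $X$ tends to $0$. This is a contradiction.

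Thus $E$ has at least two elements and its line is not horizontal. So the $d_k$, $k\in E$, are distinct and $\lambda_k=\lambda-\kappa d_k$ on $E$, for some $\lambda$ and $\kappa\neq0$. With $Y=v\e^{-\kappa\zeta}$, \eqref{E:char} becomes
\[
|\Phi_E(Y)|\le C\e^{-\eta\Lambda}\max_{k\in E}|Y|^{d_k}.
\]
Hence $Y$ is bounded away from $0$ and $\infty$, and lies within $O(\e^{-\eta\Lambda/n})=O(t^2)$ of a non-zero root $\xi$ of $\Phi_E$. By \eqref{E:v}, $Y=w\e^{-\kappa z}(1+O(\sqrt t))$. So $\xi$ does not depend on $\tau$, and along a subsequence it does not depend on $q$. Thus
\[
\omega:=\xi\e^{\kappa z}/w=1+O(\sqrt t),
\]
which proves \eqref{E:first}. Also $v=\xi\e^{\kappa\zeta}(1+O(t^2))$, that is, $v/w=\omega\big(1+(\alpha+i\beta)t\tau+O(t^2)\big)$. With $a=(\omega-1)/t$, the first equality in \eqref{E:v} gives
\begin{equation}\label{E:u}
u(\tau)/\Omega=a+(\alpha+i\beta)\tau+O(\sqrt t).
\end{equation}
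Since $u/\Omega$ is bounded in $L^1(\DD)$, we have $a=O(1)$.

\smallskip\noindent\emph{Step 3: comparison of quadratic terms.}
Let $H(\tau)=\Re\big(a\tau+\frac12(\alpha+i\beta)\tau^2\big)$. Using \eqref{E:u} on $\DD\setminus X$ and H\"older's inequality on $X$, we get the following estimate for the area integral:
\[
\int_\DD|\nabla(G-H)|=\int_\DD\big|u/\Omega-a-(\alpha+i\beta)\tau\big|=O(t^{1/6}).
\]
The mean of $H$ over $\DD$ is $0$. The mean $\overline G$ of the subharmonic function $G$ is at least $G(0)=0$. Poincar\'e's inequality in $W^{1,1}(\DD)$ gives $\int_\DD|G-\overline G-H|=O(t^{1/6})$. By \eqref{E:G}, $H-\frac12Q\le H+\overline G-G+O(t)$, and so
\[
\int_\DD\big(H-\tfrac12Q\big)^+=O(t^{1/6}).
\]
Adding the same estimate with $\tau$ replaced by $-\tau$ gives $\int_\DD R^+=O(t^{1/6})$ for the quadratic form
\[
R(\tau)=\Re\big((\alpha+i\beta)\tau^2\big)-Q(\tau)=(\alpha-\chi)x^2-2\beta xy-(\alpha+1/r)y^2 .
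\]
Its coefficients are bounded. If its maximum on the unit circle is $s>0$, then $R\ge s/2$ on an arc of length at least $cs$, so that $\int_\DD R^+\ge cs^2$. Hence $\varepsilon|\tau|^2-R(\tau)$ is positive semidefinite for $\varepsilon=Ct^{1/12}$, and
\[
\beta^2\le(\chi-\alpha+\varepsilon)(\alpha+1/r+\varepsilon).
\]
Since $\alpha^2+\beta^2=|\kappa|^2$, this is \eqref{E:second}.
\end{proof}

\subsection{Contact sequences of a given rate}

\begin{lemma}\label{L:rate}
Consider a contact sequence with $b/r\to\rho\in[0,\infty)$ and $\limsup\chi\le\rho$.
\begin{enumerate}
\item[(a)] The number $\rho$ is a rate, and $b-\rho r$ is bounded above.
\item[(b)] If $\chi\le\rho+o(1/r)$, then $b-\rho r$ is bounded.
\item[(c)] If $\chi\le\rho+o(1/r)$ and $\rho$ is not a face rate, then $\e^{b-\rho r}\to|\xi|$ along a subsequence, with $\xi$ as in Theorem {\rm\ref{T:main}(b)}.
\end{enumerate}
\end{lemma}

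\begin{proof}
By Lemma \ref{L:geom}(b), $\Delta\to\infty$ if $\rho$ is not a face rate, or if $|b-\rho r|\to\infty$. Whenever $\Delta\to\infty$ along a subsequence, we pass to the further subsequence given by Proposition \ref{P:contact}. Then $\alpha\to\rho$ by \eqref{E:first}. As $\alpha\le|\kappa|$ we have $\rho\le|\kappa|$, while \eqref{E:second} gives $|\kappa|^2\le\rho^2$. Thus
\[
\rho=|\kappa|>0,\qquad z/r\to\e^{i\theta}:=\rho/\kappa,\qquad b-\rho r\le\log|\xi|+o(1).
\]
For $j,k\in E$ we have
\begin{equation}\label{E:tie}
\ell_k(z,b)-\ell_j(z,b)=(d_k-d_j)(b-\alpha r)=O(1).
\end{equation}
Dividing by $r$ shows that $E\subset I(\e^{i\theta},\rho)$. Also \eqref{E:edge} holds for $j,k\in E$, so $\rho$ is an edge rate. Applying these conclusions when $\rho$ is not a face rate, and to any subsequence on which $b-\rho r\to+\infty$, proves (a).

Now let $\chi\le\rho+o(1/r)$, and suppose in addition that $\Delta\ge c\sqrt r$. The error term in \eqref{E:second} is then $o(1/r)$, and we obtain $(\rho-\alpha)(\rho-1/r)\le o(1/r)$. Since $\alpha\le\rho$,
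\begin{equation}\label{E:fine}
r(\rho-\alpha)\to0,\qquad b-\rho r\to\log|\xi| .
\end{equation}

To prove (b), suppose that $b-\rho r\to-\infty$ along a subsequence. Then $\Delta\to\infty$, and $r(\rho-\alpha)\to\infty$ by \eqref{E:first}. Hence $r^2\beta^2=r^2(\rho-\alpha)(\rho+\alpha)\ge r$ eventually. The distance from $(z,b)$ to the ray through $(\e^{i\theta},\rho)$ is at least $|\Im(\kappa z)|/\rho=r|\beta|/\rho$. Its distance from any other ray of $\mathcal R$ is at least $cr$, because $(z,b)/r\to(\e^{i\theta},\rho)$. So $\Delta\ge c\sqrt r$, and \eqref{E:fine} gives a contradiction.

In (c) we have $\Delta\ge cr$ by Lemma \ref{L:geom}(b), so \eqref{E:fine} holds. The set $I(\e^{i\theta},\rho)$ is collinear and contains $E$. Hence \eqref{E:tie} holds for all its elements $j,k$. By the definition of $E$ it follows that $I(\e^{i\theta},\rho)=E$.
\end{proof}

\section{\bf Proof of Theorem \ref{T:main}(a) and (b)}

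By Theorem \ref{T:borel} we may assume that $f$ is not of exponential type. We shall use two elementary facts.

First, suppose that $V-\phi$ is negative on two intervals of length $\delta$ and positive somewhere between them. Then a point where it is largest between them satisfies (i). If $\phi(s)=T\e^{\sigma s}$ with fixed $T,\sigma>0$, and this happens arbitrarily far out, we obtain a contact sequence.

Second, $V$ is convex in $\log r$. So for fixed $\delta>0$ its one-sided derivatives satisfy
\[
(1+o(1))\frac{V(r)-V(r-\delta)}{\delta}\le V'_-(r)\le V'_+(r)\le(1+o(1))\frac{V(r+\delta)-V(r)}{\delta}.
\]
Letting $r\to\infty$ and then $\delta\to0$, we see that for $T,\rho>0$
\begin{equation}\label{E:deriv}
V(r)\sim T\e^{\rho r}\quad\text{implies}\quad V'_\pm(r)\sim\rho T\e^{\rho r}.
\end{equation}

\smallskip\noindent\emph{Step 1: the limit $\rho=\lim r^{-1}\log V(r)$ exists in $[0,\infty)$.}
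The upper limit is finite by Lemma \ref{L:apriori}, and the lower limit is non-negative. Suppose that $\sigma$ lies strictly between them, and let $\phi(s)=\e^{\sigma s}$. As $V$ is increasing, $V-\phi$ is negative on arbitrarily distant intervals of length $1$. It is also positive at arbitrarily distant points. We obtain a contact sequence with $b/r\to\sigma$ and $\chi=\sigma$, so $\sigma$ is a rate by Lemma \ref{L:rate}(a). Since there are finitely many rates, the two limits coincide.

\smallskip\noindent\emph{Step 2: $\rho>0$ and $V(r)=O(\e^{\rho r})$.}
Let $\psi(s)=\e^{\rho s}$ if $\rho>0$, and $\psi(s)=s$ if $\rho=0$. If the claim fails, then $V/\psi$ is unbounded at infinity; for $\rho=0$ this is because $f$ is not of exponential type. For large $q$ put
\[
\phi(s)=V(q)+q\psi(s)+T\e^{(\rho+1/q)s},
\]
with $T\in(0,1]$ so small that $V-\phi$ is positive at some $s>q$. The function $V-\phi$ is negative on $[1,q]$ and tends to $-\infty$. So it has a positive maximum on $[1,\infty)$, at some $r>q$. Since $V(r)>\phi(r)>q\psi(r)$, this is a contact sequence. It satisfies $\chi\le\rho+1/q$ and
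\[
\rho r+\log q-C\le b\le(\rho+1/q)r+\log r+C .
\]
Thus $b/r\to\rho$ and $b-\rho r\to+\infty$, contrary to Lemma \ref{L:rate}(a).

\smallskip\noindent\emph{Step 3: $V_0(r)=\e^{-\rho r}V(r)$ has a positive lower limit.}
Suppose not. For large $q$ put $T=\frac12\min\{V_0(q),1/q\}$ and $\phi(s)=T\e^{\rho s}$. Then $T\to0$, and $\log T=o(q)$ by Step 1. Choose $s_1>q+1$ with $V_0(s_1)<T\e^{-\rho}$, so that $V<\phi$ on $[s_1-1,s_1]$. Let $r$ maximize $V-\phi$ on $[1,s_1]$. Then
\[
V(r)>V(r)-\phi(r)\ge V(q)-\phi(q)\ge\tfrac12V(q).
\]
Hence $r<s_1-1$ and, by Step 1, $r\ge(1-o(1))q$. We have a contact sequence with $\chi=\rho$ and $b-\rho r=\log(\rho T)$. The last quantity is $o(r)$ and tends to $-\infty$, contrary to Lemma \ref{L:rate}(b). This proves the inequalities \eqref{E:asymp}.

\smallskip\noindent\emph{Step 4: if $\rho$ is not a face rate, then it is an edge rate and \eqref{E:sim} holds.}
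Suppose that $T$ lies strictly between the lower and upper limits of $V_0$. By monotonicity of $V$, there is $\delta>0$ such that $V(s)<T\e^{\rho s}$ on arbitrarily distant intervals of length $\delta$. We obtain a contact sequence with $\phi(s)=T\e^{\rho s}$, and Lemma \ref{L:rate}(c) confines $T$ to a finite set. So $V_0$ has a limit $T_0\in(0,\infty)$.

Now let $\phi(s)=Ts^{1/q}\e^{\rho s}$. The function $V-\phi$ tends to $-\infty$. If $T>0$ is small enough, its maximum on $[1,\infty)$ is positive and is attained at some $r>q$. This is a contact sequence with $\chi\le\rho+1/(qr)$. At the contact point $V'_+(r)\le\phi'(r)\le V'_-(r)$, so \eqref{E:deriv} gives $\e^{b-\rho r}\to\rho T_0$. By Lemma \ref{L:rate}(a),(c), $\rho$ is an edge rate and $\rho T_0=|\xi|$. \qed

\section{\bf Proof of Theorem \ref{T:lommel} and further consequences}

\begin{proof}[Proof of Theorem \ref{T:lommel}]
For \eqref{E:CY} the points $(\lambda_k,d_k)$ are $(0,2)$ and $(2M,0)$. There is no face rate, the only edge rate is $|M|$, and the corresponding polynomial is $\xi^2+L^2M^2$. By Theorem \ref{T:main}, every solution is an exponential polynomial or satisfies $\log M(r,f)\sim|L|\e^{|M|r}$. It remains to find the exponential polynomial solutions.

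Put $f(z)=\e^{-Nz}y(x)$ with $x=Mz+\log L$, and $e_\mu=\e^{(\mu+1)x}$. The equation becomes
\[
\mathcal Ty:=y''+(\e^{2x}-\nu^2)y=\sum_j\sigma_je_{\mu_j},
\]
and we have
\begin{equation}\label{E:T}
\mathcal Te_\mu=e_{\mu+2}+[(\mu+1)^2-\nu^2]e_\mu .
\end{equation}
Looking at a frequency of largest real part shows that $\mathcal T$ is injective on exponential sums. If $y=\sum_{l\le d}x^ly_l$ with exponential sums $y_l$ and $y_d\ne0$, then the coefficient of $x^d$ in $\mathcal Ty$ is $\mathcal Ty_d\neq0$. So an exponential polynomial solution is an exponential sum, and there is at most one.

The space of exponential sums is the direct sum of the $\mathcal T$-invariant spaces $\mathcal E_{\mathcal C}=\operatorname{span}\{e_\mu:\mu\in\mathcal C\}$, $\mathcal C\in\C/2\mathbf Z$. The functional equation of $\Gamma$ gives
\begin{equation}\label{E:W}
W(\mu+2)=-[(\mu+1)^2-\nu^2]\,W(\mu).
\end{equation}
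So the linear functional $e_\mu\mapsto W(\mu)$ on $\mathcal E_{\mathcal C}$ vanishes on $\mathcal T\mathcal E_{\mathcal C}$. By \eqref{E:T}, any element of $\mathcal E_{\mathcal C}$ is congruent modulo $\mathcal T\mathcal E_{\mathcal C}$ to a multiple of a single $e_\mu$, with $\Re\mu$ as negative as we please. For such $\mu$ we have $W(\mu)\ne0$. Hence the kernel of the functional is exactly $\mathcal T\mathcal E_{\mathcal C}$. Thus an exponential sum solution exists if and only if \eqref{E:crit} holds.

Finally, let $\mathcal S$ be the linear map on exponential sums given by $e_\mu\mapsto S_{\mu,\nu}(\e^x)$. The recurrence
\[
S_{\mu+2,\nu}(\zeta)+[(\mu+1)^2-\nu^2]S_{\mu,\nu}(\zeta)=\zeta^{\mu+1}
\]
holds for all $\mu,\nu$, the singular parameter values being covered by continuity \cite[\S\S10.72--10.73]{Wa}. By \eqref{E:T} it says that $\mathcal S\mathcal T$ is the identity. So the exponential sum solution, when it exists, is $y=\mathcal S\mathcal Ty=\sum_j\sigma_jS_{\mu_j,\nu}(\e^x)$. This is the solution with $A=B=0$.
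\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sim}]
(a) The points $(\lambda_k,d_k)$ lie in a plane parallel to the $d$-axis. If $I(\e^{i\theta},\rho)$ were not collinear, $\Re(\lambda\e^{i\theta})+d\rho$ would be constant on this plane, forcing $\rho=0$. So there are no face rates.

(b) Renumber so that $(\lambda_1,d_1)=(0,n)$; then $d_k<n$ for $k\neq1$. For $\rho\ge\rho_*$ we have $\ell_k(\e^{i\theta},\rho)\le n\rho=\ell_1(\e^{i\theta},\rho)$. Equality for $k\ne1$ requires $\rho=\rho_*$ and $\lambda_k\e^{i\theta}=(n-d_k)\rho_*$. Hence no rate exceeds $\rho_*$, and $\rho_*$ is not a face rate. By Theorem \ref{T:main}, the solutions which fail \eqref{E:sim} with $\rho=\rho_*$ are those with $\log^+ M(r,f)=O(\e^{\rho r})$ for some $\rho<\rho_*$. They form an affine subspace.

Suppose that it contains all solutions. Then a fundamental system $f_1,\dots,f_n$ of $\mathcal Lf=0$ obeys such a bound, for some $\rho\in(0,\rho_*)$. So do the Wronskians $w_k$ of $f_1,\dots,f_k$. With $w_0=1$ we have the Frobenius factorization
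\[
\mathcal L=(D-u_n)\cdots(D-u_1),\qquad u_k=w_k'/w_k-w_{k-1}'/w_{k-1}.
\]
Gundersen's estimate \cite{Gu} states that for a transcendental entire $g$, $s>1$ and $l\geq1$,
\[
|g^{(l)}(z)/g(z)|\le C\big(r^{-1}T(sr,g)(\log r)^s\log T(sr,g)\big)^l
\]
for $|z|=r$ outside a set of finite logarithmic measure. For polynomials $g\not\equiv0$ the left side tends to $0$. Fix $\rho'\in(\rho,\rho_*)$ and take $s$ close to $1$. Then $|u_k^{(l)}|\le C\e^{(l+1)\rho'r}$ for $l<n$ on arbitrarily large circles $|z|=r$. Expanding the factorization gives $M(r,a_j)\le C\e^{(n-j)\rho'r}$ on these circles. But $M(r,a_{d_k})\ge c\,\e^{|\lambda_k|r}$ for large $r$ and each $k$, which contradicts $\rho'<\rho_*$.
\end{proof}

For \eqref{E:CY}, the zeros of solutions were studied in \cite{CY2}. A standard argument of Nevanlinna theory, for which we use the notation of \cite{La}, now gives their frequency for every non-homogeneous equation \eqref{E:main}.

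\begin{corollary}
If $h\not\equiv0$ and the entire solution $f$ of \eqref{E:main} satisfies \eqref{E:asymp}, then
\[
\log N(r,1/f)=\rho r+O(\log r).
\]
Hence, for $h\not\equiv0$, the zeros of an entire solution have a finite exponent of convergence if and only if it is an exponential polynomial.
\end{corollary}

\begin{proof}
We have $1/f=h^{-1}\sum a_jf^{(j)}/f$, and $m(r,f^{(j)}/f)=O(\log T(2r,f)+\log r)=O(r)$. So $m(r,1/f)=O(r)$ and $N(r,1/f)=T(r,f)+O(r)$. It remains to use $V(r-1)/(2r-1)\le T(r,f)\le V(r)$ for large $r$.
\end{proof}

\section{\bf Quantization-type results and examples}

\begin{example}
Consider
\[
f''+(\e^z-K)f=\sum_{j=0}^Jh_j\e^{jz},\qquad h_j\in\C .
\]
This is \eqref{E:CY} with $L=2$, $M=\frac12$, $N=0$, $\nu^2=4K$, $\mu_j=2j-1$ and $\sigma_j=4^{1-j}h_j$. By \eqref{E:W} and the reflection formula for $\Gamma$, a subnormal solution exists if and only if
\[
\frac{\sin\pi\sqrt K}{\pi\sqrt K}\,\sum_{j=0}^Jh_j\prod_{l=0}^{j-1}(K-l^2)=0 .
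\]
Thus the values $K=1,4,9,\dots$ familiar from \cite[\S6]{CY1} are joined by the roots of a polynomial, and these roots can be arbitrary. All other solutions satisfy $\log M(r,f)\sim2\e^{r/2}$.
\end{example}

\begin{example}[Proof of Theorem \ref{T:main}(c)]\label{X:osc}
Let $\rho=\log(2+\sqrt3)$ and $a=\pi^2/\rho$, and consider
\[
(\cosh a-\cos2\pi z)\,f'-2\pi\sinh a\,\sinh(\rho z)\,f=0 .
\]
The odd function $w(z)=2\pi\sinh a\,\sinh(\rho z)/(\cosh a-\cos2\pi z)$ has simple poles at $j\pm i\pi/(2\rho)$, $j\in\mathbf Z$, with residues $\cosh j\rho$. These are positive integers, because $\cosh\rho=2$. Hence $f=\exp\int_0^zw$ is an even entire solution. Its zeros have unbounded multiplicities, so it is not an exponential polynomial.

The points $(\lambda_k,d_k)$ are $(0,1)$, $(\pm2\pi i,1)$ and $(\pm\rho,0)$. For a rate $\sigma$, the set $I(\e^{i\theta},\sigma)$ must contain points of both heights. Thus $\sigma+2\pi|\sin\theta|=\rho|\cos\theta|$. If $\sin\theta\ne0$, the set has two elements and \eqref{E:edge} gives $\sigma=|\rho+2\pi i|>\rho$, which is impossible. So $\rho$ is the only rate, and $f$ satisfies \eqref{E:asymp}.

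Suppose that $V(r)=\log M(r,f)\sim T\e^{\rho r}$. Let $z_r$ be a point of maximum modulus on $|z|=r$ with $\Re z_r\ge0$. The number $z_rw(z_r)/r$ is real and lies between $V'_-(r)$ and $V'_+(r)$. By \eqref{E:deriv} it is asymptotic to $\rho T\e^{\rho r}$. Since $w(z)=O(\e^{\rho|z|-2\pi|\Im z|})$ for large $|\Im z|$, the numbers $\Im z_r$ are bounded, and $\Re z_r=r+o(1)$.

Fix $x\in[0,1)$, and let $r=x+j$ with $j\to\infty$ through integers for which $\Im z_r$ converges, say to $y$. In the limit,
\[
\cosh a-\cos2\pi(x+iy)=T_1\e^{i\rho y},\qquad T_1=\frac{\pi\sinh a}{\rho T}.
\]
A given $y$ serves at most two values of $x$, so uncountably many $y\ne0$ occur. Separating real and imaginary parts and eliminating $x$, we find for each of them
\[
\Big(\frac{\cosh a-T_1\cos\rho y}{\cosh2\pi y}\Big)^2+\Big(\frac{T_1\sin\rho y}{\sinh2\pi y}\Big)^2=1 .
\]
The left side is real analytic on $\R$, so this holds for all $y$. But the left side tends to $0$ as $y\to\infty$. Hence $\e^{-\rho r}V(r)$ has no limit. \qed
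\end{example}

\section{\bf Concluding remarks}

For equations with exponential sum coefficients, subnormality is a purely algebraic property, and every other entire solution grows at one of finitely many rates. Example \ref{X:osc} shows that \eqref{E:asymp} cannot be strengthened to convergence in this class.

That example depends on the zeros of the leading coefficient. We do not know whether the limit in \eqref{E:asymp} always exists when $a_n\equiv1$. By Corollary \ref{C:sim}, a counterexample would need frequencies that are not on a line, and a solution whose growth is a face rate smaller than $\rho_*$. We also do not claim that every rate is attained by some solution.

\appendix
\section{\bf Preliminaries on growth estimates}

\begin{lemma}\label{L:local}
Let $g$ be holomorphic on $|\tau|\le4$, with $g(0)=1$ and $\log|g|\le\Omega$, where $\Omega\ge1$. Put $u=g'/g$. Then $\|u\|_{L^{3/2}(\DD)}\le C\Omega$. For $0<\varepsilon<1$ there is a set $X$ of area at most $\varepsilon$ such that on $\DD\setminus X$
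\[
|u^{(j)}|\le C(\Omega/\varepsilon)^{1+j/2}\quad(0\le j\le n),\qquad\log|g|\ge-C\Omega/\varepsilon .
\]
The constant $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_p$ be the zeros of $g$ in $|\tau|\le2$, with multiplicity. Jensen's formula gives $p\le\Omega/\log2$. The function $g_1=g/\prod(\tau-\tau_l)$ satisfies $|g_1|\le2^{-p}\e^\Omega$ on $|\tau|\le4$, and $|g_1(0)|\ge2^{-p}$. It has no zeros in $|\tau|\le2$. The Borel--Carath\'eodory and Cauchy inequalities, applied to $\log(g_1/g_1(0))$, give $|(g_1'/g_1)^{(j)}|\le C\Omega$ on $\DD$. Hence
\[
|u^{(j)}(\tau)|\le C\Omega+j!\sum_l|\tau-\tau_l|^{-j-1}.
\]
The sum $\Sigma(\tau)=\sum_l|\tau-\tau_l|^{-1}$ has norm at most $C\Omega$ in $L^{3/2}(\DD)$, which proves the first claim. Also $\int_\DD(\Omega-\log|g|)\le\pi\Omega$ by subharmonicity.

Let $X$ be the union of the discs of radius $(\varepsilon/(6\pi\Omega))^{1/2}$ about the $\tau_l$, the part of $\DD$ where $\Sigma>C\Omega/\varepsilon$, and the part where $\Omega-\log|g|>3\pi\Omega/\varepsilon$. For large $C$ each of these three sets has area at most $\varepsilon/3$, and the stated bounds hold off $X$.
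\end{proof}

\begin{lemma}\label{L:apriori}
If $h$ is of exponential type, every entire solution of \eqref{E:main} satisfies $\log^+M(r,f)=O(\e^{Cr})$.
\end{lemma}

\begin{proof}
Divide the translate $\tau\mapsto a_n(z_0+\tau)$ by the largest of the numbers $|\e^{\lambda z_0}|$, where $\lambda$ runs over the frequencies of $a_n$. The resulting functions lie in a compact family of non-zero entire functions. Each member of this family has no zeros on some circle $|\tau|=R$ with $2\le R\le3$. By compactness, every $z_0$ is the centre of a circle of radius between $2$ and $3$ on which $|a_n|\ge c\,\e^{-C|z_0|}$.

Given $z=r\e^{i\theta}$, take such circles about $0,2\e^{i\theta},4\e^{i\theta},\dots$ until one of them encloses $z$. Consecutive circles meet. So every point of the last circle is joined to the first circle by a path of length $O(r)$ on which $a_j/a_n$ and $h/a_n$ are $O(\e^{Cr})$. Gronwall's inequality gives $\log^+|f|=O(r\e^{Cr})$ on the last circle; for $n=0$ this is immediate. The maximum principle gives the same bound at $z$.
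\end{proof}

\end{document}
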